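\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\proof}{\textit{Proof}\textrm{. }}
\newcommand{\epr}{\hfill$\diamondsuit$\medskip}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{On the Cayley--Hamilton identities of the algebras $M_n(E)$ and $M_{ab}(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E=E_0\oplus E_1$ be the infinite dimensional Grassmann algebra over a field $K$ of characteristic 0. By the Cayley--Hamilton theorem $M_n(K)$ is integral of degree $n$ over its centre. Szigeti proved in the 1990s that the other nontrivial verbally prime algebras, $M_n(E)$ and $M_{ab}(E)$, are integral over $E_0$, of degrees at most $2n^2$ and $(a+b)^2$. He also proved that an $n\times n$ matrix over a Lie nilpotent algebra of index $k$ satisfies a Cayley--Hamilton identity of degree $n^k$ with one-sided coefficients.

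In this paper we find the least degrees of integrality. They are $n(n+3)/2$ for $M_n(E)$ and $ab+a+b$ for $M_{ab}(E)$, and both are attained by explicit polynomials. For one-sided coefficients and $k=2$ the least degree is $\min\{n^2,n(n+3)/2\}$, so Szigeti's identity is optimal exactly when $n\le 3$. As an application we replace $n^k$ by $(k-1)n(n+3)/2$ for every $k\ge 2$. This bound has the correct order of growth in $n$.
\end{abstract}

Fix a field $K$ of characteristic 0. The Grassmann algebra $E$ is generated by anticommuting elements $e_1$, $e_2$, \dots, and $E=E_0\oplus E_1$ according to the parity of the length of a monomial. By Kemer's theorem \cite{kemer} the nontrivial verbally prime algebras are, up to PI equivalence, $M_n(K)$, $M_n(E)$ and $M_{ab}(E)$, $a$, $b\ge 1$. The last one consists of the matrices of order $a+b$ whose two diagonal blocks, of orders $a$ and $b$, have entries in $E_0$, and whose other two blocks have entries in $E_1$. Much of the theory of $M_n(K)$ rests on the Cayley--Hamilton theorem, and one would like to have its sharp form for the other two series.

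Szigeti \cite{szigeti} developed a theory of determinants over algebras that are Lie nilpotent of index $k$, that is, satisfy the identity $[t_1,\ldots,t_{k+1}]=0$. He proved that every $n\times n$ matrix $M$ over such an algebra $R$ satisfies an equation
\begin{equation}
\label{ch}
M^d+M^{d-1}c_1+\cdots+Mc_{d-1}+Ic_d=0, \qquad c_i\in R,
\end{equation}
with $d=n^k$. We call (\ref{ch}) a \textsl{right Cayley--Hamilton identity} of degree $d$. For $R=E$ one has $k=2$, and the case $n=2$ was studied in detail by Domokos \cite{domokos}. Szigeti deduced that $M_n(E)$ is integral of degree $2n^2$ over $E_0$. In \cite{szigeti2} he obtained the degree $(a+b)^2$ for $M_{ab}(E)$. Other annihilating polynomials for supermatrices can be found in \cite{um, kt}. Matrices over finitely generated Grassmann algebras were treated in \cite{mmsw, frenkel}, with degrees that grow with the number of generators. As far as we know, the bounds $2n^2$ and $n^k$ have not been improved, and the least possible degrees have not been determined.

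In this paper we prove that the least degree of integrality over $E_0$ is $n(n+3)/2$ for $M_n(E)$, and $ab+a+b$ for $M_{ab}(E)$. When the coefficients in (\ref{ch}) may be arbitrary elements of $E$, the least degree for $M_n(E)$ is $\min\{n^2,n(n+3)/2\}$. The same number is optimal for the class of all Lie nilpotent algebras of index 2. For index $k\ge 3$ we prove the upper bound $(k-1)n(n+3)/2$. This determines the order of growth in $n$, but we do not obtain the exact value.

Our setting is that of the paper of Koshlukov and de Mello \cite{km} on the generic algebra of $M_{11}(E)$. They work in a free supercommutative algebra with finitely many odd variables, viewed as a free module over its polynomial part. They describe an annihilator there, and they decide which identities hold by evaluating one generator of each irreducible module on suitable matrices. We study a single generic matrix $Z$ of any order, and the elements that clear the denominators of $Z^{-1}$.

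For $M_{ab}(E)$ these elements form the annihilator of the cokernel of $Z$, which was computed by Eisenbud and Weyman \cite{ew}. Thus Proposition~\ref{super} below is a consequence of their work, and we only add a short direct proof and the application to integrality. The main new results concern $M_n(E)$ and Lie nilpotent algebras. The strict partitions that appear there are those of Sergeev's theory of the queer superalgebra \cite{sergeev}, and the pivots that we use are quasideterminants in the sense of Gelfand and Retakh \cite{gr}. We prove directly what we need from both sources.

\section{Preliminaries}
All algebras are associative, unitary, and over $K$. Let $P=P_0\oplus P_1$ be supercommutative. We write $z^+$ and $z^-$ for the even and the odd component of $z\in P$. If $z^+=u$ is invertible and $z^-=\theta$, then
\begin{equation}
\label{inverse}
z^{-1}=u^{-1}-u^{-2}\theta.
\end{equation}
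The algebra $M_{ab}(P)$ is defined in the same way as $M_{ab}(E)$. For a matrix $M$ and $c\in P$, the matrix $Mc$ is obtained by multiplying all entries by $c$ on the right.

Let $X$ and $Y$ be finite sets of even and of odd variables, and let $S=K[X;Y]$ be the free supercommutative algebra on them. It is a free $K[X]$-module with a basis of monomials in $Y$. We embed it in $\widetilde S=K(X)\otimes_{K[X]}S$. For an irreducible $\pi\in K[X]$ let $S_\pi\subseteq\widetilde S$ consist of the elements whose coordinates in this basis have denominators prime to $\pi$. Unique factorization gives
\begin{equation}
\label{local}
S=\bigcap\nolimits_\pi S_\pi.
\end{equation}
The ideal generated by $Y$ is nilpotent. Hence a matrix over $S$ becomes invertible once we invert the determinant of the matrix obtained from it by putting $Y=0$.

Let $M_{[i]}$ be the upper left $i\times i$ block of $M\in M_n(P)$. If $M_{[1]}$, \dots, $M_{[n-1]}$ are invertible, Gaussian elimination gives
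\[
M=L\,\diag(z_1,\ldots,z_n)\,U, \qquad z_i=M_{ii}-\sum_{j,l<i}M_{ij}\,(M_{[i-1]}^{-1})_{jl}\,M_{li},
\]
with $L$ lower and $U$ upper unitriangular. We call the $z_i$ the \textsl{pivots} of $M$. If $M\in M_{ab}(P)$ then $L$, $U\in M_{ab}(P)$ and the pivots are even.

The following is the usual last step in the proof of the Cayley--Hamilton theorem.

\begin{lemma}
\label{bezout}
Let $R$ be any algebra, $M\in M_n(R)$, and $p=t^d+t^{d-1}c_1+\cdots+c_d\in R[t]$. If $pI\in (tI-M)M_n(R[t])$ then (\ref{ch}) holds.
\end{lemma}

\proof
The linear map $\sum t^iQ_i\mapsto\sum M^iQ_i$, $Q_i\in M_n(R)$, vanishes on $(tI-M)M_n(R[t])$. It sends $pI$ to the left-hand side of (\ref{ch}).
\epr

\section{The generic matrix}
In this section we treat both series at once. For $M_n(E)$ the generic matrix is $Z=(x_{ij}+y_{ij})$, as in \cite{berele}. For $M_{ab}(E)$ we put $n=a+b$, and $Z$ has entries $x_{ij}$ in the two diagonal blocks and $y_{ij}$ elsewhere. Let $S=K[X;Y]$ be generated by the variables that occur in $Z$. A matrix $M$ is \textsl{admissible} if it lies in $M_n(P)$, respectively in $M_{ab}(P)$, for some supercommutative $P$. There is then a unique parity preserving homomorphism $S\to P$ taking $Z$ to $M$. We denote it by $w\mapsto w(M)$.

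The matrix $Z$ is invertible over $\widetilde S$. Our main object is the right ideal
\[
J=\{w\in S\mid Z^{-1}w\in M_n(S)\}.
\]
If $w\in J$ then $wI=ZW$ with $W\in M_n(S)$. Therefore for every admissible $M$
\begin{equation}
\label{eval}
w(M)I=M\,W(M).
\end{equation}

The algebra $S$ is multigraded by the degrees $\rho_1$, \dots, $\rho_n$ in the rows of $Z$ and the degrees $\kappa_1$, \dots, $\kappa_n$ in its columns. If $G$ and $G'$ are invertible admissible matrices over $K$ and $w\in J$, then (\ref{eval}) gives $w(GZG')\in J$. Taking $G$ and $G'$ diagonal we see that $J$ is multigraded. We write $J_d$ for its component of total degree $d$.

\begin{lemma}
\label{up}
Let $w\in J_d$ and $w(I)=1$. Then every admissible $M$ satisfies (\ref{ch}), where $w(tI-M)=t^d+t^{d-1}c_1+\cdots+c_d$. If $w$ is even then so are the $c_i$.
\end{lemma}

\proof
The coefficient of $t^d$ in $w(tI-M)$ is $w(I)$. Apply (\ref{eval}) to $tI-M$, and then Lemma~\ref{bezout}.
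\epr

In the converse we do not assume that the $c_i$ are given by a formula in the entries of $M$.

\begin{lemma}
\label{down}
Suppose that every admissible matrix over $E$ satisfies an equation (\ref{ch}) of degree $d$ with $c_i\in E$. Then $J_j\ne 0$ for some $j\le d$. If the $c_i$ can always be chosen in $E_0$, then $J_j$ contains a nonzero even element for some $j\le d$.
\end{lemma}

\proof
Put $\overline S=S/(x^{d+1}\mid x\in X)$. Choose distinct generators of $E$, named $e_y$ for $y\in Y$, and $e_{x,l}$, $e'_{x,l}$ for $x\in X$, $1\le l\le d$. Define a homomorphism $\iota\colon\overline S\to E$ by $\iota(y)=e_y$ and $\iota(x)=\sum_l e_{x,l}e'_{x,l}$. Define a linear map $\psi\colon E\to\overline S$ by
\[
\psi\Bigl(\iota(\mu)\prod_{x\in X}\prod_{l\in L_x}e_{x,l}e'_{x,l}\Bigr)=\mu\prod_{x\in X}\frac{(d-|L_x|)!}{d!}\,x^{|L_x|},
\]
where $\mu$ is a monomial in $Y$ and $L_x\subseteq\{1,\ldots,d\}$. On all other monomials of $E$ put $\psi=0$. Then $\psi$ preserves parity and $\psi(1)=1$. Moreover $\psi(\iota(s)c)=s\psi(c)$ for $s\in\overline S$, $c\in E$. It is enough to check this when $s$ is a variable. It is clear for $s=y$, and for $s=x$ it holds because there are $d-|L_x|$ ways to enlarge $L_x$ by one element.

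Apply $\psi$ to the entries of the equation (\ref{ch}) for $M=\iota(Z)$, and take the component of degree $d$. Since $S$ and $\overline S$ agree in degrees $\le d$, we obtain
\[
Z^d+Z^{d-1}s_1+\cdots+Is_d=0
\]
over $S$. Here $s_i$ is homogeneous of degree $i$, and it is even if $c_i$ is. As $Z$ is invertible over $\widetilde S$, some $s_j$ is nonzero. Take the largest such $j$ and cancel $Z^{d-j}$ on the left. This gives $s_jI\in ZM_n(S)$, that is $s_j\in J_j$.
\epr

Call $w\in S$ \textsl{right invariant} if $w(MU)=w(M)$ for all admissible $M$ and all admissible upper unitriangular $U$. Call it \textsl{left invariant} if $w(LM)=w(M)$ for all admissible $M$ and all admissible lower unitriangular $L$. These elements play the role of highest weight vectors. Take $U$ generic, in new variables, and write
\[
w(ZU)=\sum\nolimits_\mu w_\mu\,\mu, \qquad w_\mu\in S,
\]
where $\mu$ runs over the monomials in the new variables. A subspace $V\subseteq S$ is \textsl{right stable} if $w\in V$ implies $w_\mu\in V$ for all $\mu$. \textsl{Left stable} subspaces are defined in the same way from $w(LZ)$.

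\begin{lemma}
\label{extremal}
Let $V\ne 0$ be a multigraded right (left) stable subspace of $S$. Then $V$ contains a nonzero multihomogeneous right (left) invariant element. If $V$ is spanned by even and odd elements, this element can be chosen even or odd.
\end{lemma}

\proof
Choose a nonzero multihomogeneous $w\in V$ with the least value of $\sum j\kappa_j$. In the second case choose it even or odd. We have $(ZU)_{ij}=Z_{ij}+\sum_{l<j}Z_{il}U_{lj}$. Hence $w_1=w$, and for $\mu\ne 1$ all monomials of $w_\mu$ have a smaller value of $\sum j\kappa_j$. So $w_\mu=0$ for $\mu\ne 1$. On the left one uses $\sum i\rho_i$.
\epr

\begin{lemma}
\label{stable}
The space $J_d$ is right stable, and so is the span of its even and its odd elements.
\end{lemma}

\proof
For $w\in J_d$, (\ref{eval}) shows that $\sum_\mu (Z^{-1}w_\mu)\mu=Z^{-1}w(ZU)=UW(ZU)$ has polynomial entries. Thus $w_\mu\in J_d$. If $w$ is even or odd then so is each $w_\mu$.
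\epr

\section{A Cayley--Hamilton identity for $M_n(E)$}
In this section and the next one $Z=(x_{ij}+y_{ij})$. Let $z_i=u_i+\theta_i$ be the pivots of $Z$, with $u_i$ even and $\theta_i$ odd. Define
\[
h=u_1^{n+1}u_2^{n}\cdots u_{n-1}^3u_n^2\in\widetilde S.
\]

\begin{proposition}
\label{construct}
The element $h$ is even, $h\in J_{n(n+3)/2}$, and $h(I)=1$.
\end{proposition}

\proof
The leading principal minors $\Delta_1$, \dots, $\Delta_n$ of $(x_{ij})$ are distinct irreducible polynomials. Put $\Delta_0=1$. Then $z_j\in S[\Delta_{j-1}^{-1}]$. By (\ref{local}), in order to prove $h\in S$ it suffices to show $h\in S_\pi$ for $\pi=\Delta_i$, $1\le i<n$.

All pivots except $z_{i+1}$ lie in $S_\pi$. After $i-1$ steps of elimination the block in the rows and columns $i$, $i+1$ has entries in $S_\pi$, and its first entry is $z_i$. Hence $z_{i+1}=\alpha-\beta z_i^{-1}\gamma$ with $\alpha$, $\beta$, $\gamma\in S_\pi$. Taking even components and using (\ref{inverse}) we get
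\[
u_{i+1}=u_i^{-1}f+u_i^{-2}\theta_ig,
\]
where $f\in S_\pi$ is even and $g\in S_\pi$ is odd. Since $\theta_i^2=0$,
\[
u_i^{m+1}u_{i+1}^m=u_if^m+mf^{m-1}\theta_ig\in S_\pi.
\]
With $m=n+1-i$ this gives $h\in S_\pi$. Therefore $h\in S$.

The entries of $Z^{-1}$ lie in $S_\pi$ for $\pi\ne\Delta_n$. Let $\pi=\Delta_n$. Then all pivots lie in $S_\pi$, and $Z_{[n-1]}$ is invertible over $S_\pi$. By block inversion each entry of $Z^{-1}$ has the form $\alpha+\beta z_n^{-1}\gamma$ with $\alpha$, $\beta$, $\gamma\in S_\pi$. Now $h\in u_n^2S_\pi$, the element $u_n$ is central, and $u_n^2z_n^{-1}=u_n-\theta_n$. So the entries of $Z^{-1}h$ lie in every $S_\pi$, and $h\in J$.

Each $u_i$ is homogeneous of degree 1, hence $\deg h=2+3+\cdots+(n+1)=n(n+3)/2$. Finally all pivots of $I$ equal 1.
\epr

Together with Lemma~\ref{up} this gives the following explicit identity.

\begin{corollary}
\label{explicit}
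Let $P$ be supercommutative and $M\in M_n(P)$. Let $u_i(t)$ be the even component of the $i$-th pivot of $tI-M$, computed in $P((t^{-1}))$. Then
\[
p(t)=u_1(t)^{n+1}u_2(t)^{n}\cdots u_n(t)^2
\]
is a monic polynomial of degree $n(n+3)/2$ in $P_0[t]$, and $p(M)=0$.
\end{corollary}

\noindent \textbf{Remark} The proof works with $\mathbb{Z}[X]$ in place of $K[X]$. Thus Corollary~\ref{explicit} holds over every supercommutative ring in which the odd elements have square zero.

\section{The least degree for $M_n(E)$}
We first show that the exponents of the pivots in $h$ have to decrease strictly.

\begin{lemma}
\label{strict}
Let $w\in S$ be nonzero, multihomogeneous and right invariant, with column degrees $\kappa_1$, \dots, $\kappa_n$. If $\kappa_{i+1}\ge 1$ then $\kappa_i>\kappa_{i+1}$.
\end{lemma}

\proof
The right invariant elements with these column degrees form a multigraded left stable space. By Lemma~\ref{extremal} we may assume that $w$ is also left invariant. Then $w=w(\diag(z_1,\ldots,z_n))$. So the value $\Phi$ of $w$ on the generic diagonal matrix is nonzero. It has degree $\kappa_j$ in the $j$-th diagonal entry.

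Put $l=\kappa_i$, $m=\kappa_{i+1}$, and denote the diagonal entries $i$ and $i+1$ by $u+\theta$ and $u'+\theta'$. Expand $\Phi$ in the monomials in the remaining variables, and choose a nonzero coefficient
\[
\phi=\sum_{e,f\in\{0,1\}}c_{ef}\,u^{l-e}\theta^e\,u'^{\,m-f}\theta'^f, \qquad c_{ef}\in K,
\]
where $c_{1f}=0$ if $l=0$. In the generic diagonal matrix replace the block in the rows and columns $i$, $i+1$ by
\[
\begin{pmatrix} u+\theta&1+\gamma\\ -1-\beta&0\end{pmatrix},
\]
with new odd variables $\beta$, $\gamma$. The value of $w$ on this matrix is a polynomial. By invariance, $\phi$ remains a polynomial when $u'+\theta'$ is replaced by the second pivot of the block.

Put $\tau=\theta/u$. That pivot equals $u^{-1}(1+\beta)(1-\tau)(1+\gamma)$. Hence $u'=u^{-1}(1+\nu)$ and $\theta'=u^{-1}\sigma$, where
\[
\nu=\beta\gamma+\tau\beta-\tau\gamma, \qquad \sigma=\beta+\gamma-\tau+\tau\beta\gamma.
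\]
Here $\nu^2=0$ and $\nu\sigma=\tau\beta\gamma$. It follows that
\begin{eqnarray*}
u^{m-l}\phi&=&c_{00}(1+m\nu)+c_{10}(\tau+m\tau\beta\gamma)\\
&&+\,c_{01}(\beta+\gamma-\tau+m\tau\beta\gamma)+c_{11}(\tau\beta+\tau\gamma).
\end{eqnarray*}
Suppose $l\le m$. The terms of $\phi$ that contain $\theta$ carry the negative power $u^{l-m-1}$, so they must vanish. The coefficients of $\tau$, $\tau\beta\gamma$, $\tau\beta$ and $\tau\gamma$ give
\[
c_{10}-c_{01}=m(c_{10}+c_{01})=c_{11}+mc_{00}=c_{11}-mc_{00}=0.
\]
As $m\ge 1$, all $c_{ef}$ are zero. This is a contradiction.
\epr

\begin{proposition}
\label{lower}
If $J_d\ne 0$ then $d\ge\min\{n^2,n(n+3)/2\}$. If $J_d$ contains a nonzero even element then $d\ge n(n+3)/2$.
\end{proposition}

\proof
By Lemmas~\ref{extremal} and \ref{stable} there is a nonzero multihomogeneous right invariant $w\in J_d$. In the second case we take it even or odd. Permuting the rows of $Z$ preserves all these properties. So we may assume that $\rho_n$ is the smallest row degree of $w$.

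Let $Z'$ be a generic matrix of order $n-1$, let $(v_1,\ldots,v_{n-1})=v$ be a generic row, and let $z=u+\theta$ be a generic element. Denote by $P$ the free supercommutative algebra on their even and odd components, and put
\[
M=\begin{pmatrix} Z'&0\\ vZ'&z\end{pmatrix}, \qquad g=w(M)\in P.
\]
Over $\widetilde S$ the matrix $Z$ is a specialization of $M$ multiplied on the right by an upper unitriangular matrix. Hence $g\ne 0$. The element $g$ is homogeneous of degree $\kappa_n$ in $z$, and of degree $\rho_n-\kappa_n$ in $v$. The last row of $M^{-1}$ is $z^{-1}(-v,1)$. Thus (\ref{eval}) yields
\[
g=zs, \qquad z^{-1}v_jz\,s\in P \quad (1\le j\le n-1),
\]
for some nonzero $s\in P$. In particular $\kappa_n\ge 1$.

If $\kappa_n\ge 2$ then Lemma~\ref{strict} gives $\kappa_i\ge n+2-i$ for all $i$. Therefore $d\ge n(n+3)/2$.

Suppose $\kappa_n=1$. Then $s$ does not involve $u$ or $\theta$, and $g=us+\theta s$ is neither even nor odd. This proves the second statement. Further, $[v_j,z]=2v_j^-\theta$, so
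\[
z^{-1}v_jz=v_j+2u^{-1}v_j^-\theta.
\]
Hence $v_j^-s=0$ for every $j$. This means that each monomial of $s$ contains all the odd variables $v_1^-$, \dots, $v_{n-1}^-$. We conclude that $\rho_n-1\ge n-1$, and $d\ge n\rho_n\ge n^2$.
\epr

\begin{theorem}
\label{main}
Let $K$ be a field of characteristic 0.

(1) The least $d$ such that every element of $M_n(E)$ is a root of a monic polynomial of degree $d$ over $E_0$ is $n(n+3)/2$.

(2) The least $d$ such that every element of $M_n(E)$ satisfies a right Cayley--Hamilton identity of degree $d$ over $E$ is $\min\{n^2,n(n+3)/2\}$.
\end{theorem}

\proof
Both lower bounds follow from Lemma~\ref{down} and Proposition~\ref{lower}. The degree $n(n+3)/2$ is attained by Corollary~\ref{explicit}. The degree $n^2$ in (2) is attained by Szigeti's theorem \cite{szigeti}, since $E$ is Lie nilpotent of index 2.
\epr

For $n=1$, 2, 3, 4, 5 the degrees in (1) are 2, 5, 9, 14, 20, and those in (2) are 1, 4, 9, 14, 20. Thus for $n\ge 3$ nothing is gained by allowing noncentral coefficients.

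\section{The least degree for $M_{ab}(E)$}
Now $Z=\begin{pmatrix} A&B\\ B'&D\end{pmatrix}$ is the generic matrix of $M_{ab}(E)$. Put $H=D-B'A^{-1}B$. The entries of $H$ are even, so $\det H$ is defined.

\begin{proposition}[cf.\ \cite{ew}]
\label{super}
The even element $h'=(\det A)^{b+1}\det H$ lies in $J_{ab+a+b}$, and $h'(I)=1$. Moreover $J_d=0$ for $d<ab+a+b$.
\end{proposition}

\proof
The matrix $(\det A)H$ has entries in $S$. Hence $h'\in(\det A)S$ and $h'H^{-1}\in(\det A)^2M_b(S)$. The first statement follows from
\[
Z^{-1}=\begin{pmatrix} A^{-1}+A^{-1}BH^{-1}B'A^{-1}&-A^{-1}BH^{-1}\\ -H^{-1}B'A^{-1}&H^{-1}\end{pmatrix}.
\]

Suppose $J_d\ne 0$. Each entry of $Z^{-1}$ is even or odd, so $J_d$ is spanned by even and odd elements. Let $w$ be one of them, and let $L$ be generic admissible lower unitriangular. Then $w(LZ)$ commutes up to sign with every entry of $L$. Since $Z^{-1}=(LZ)^{-1}L$, we see from (\ref{eval}) that $Z^{-1}w(LZ)$ has polynomial entries. Thus $J_d$ is left stable as well as right stable.

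Apply Lemma~\ref{extremal} to $J_d$, and then to its subspace of right invariant elements. We get a nonzero multihomogeneous $w\in J_d$ that is left and right invariant. After scaling, $w(M)=z_1^{\lambda_1}\cdots z_n^{\lambda_n}$ for every admissible $M$ with pivots $z_i$, and $\sum\lambda_i=d$. We make three evaluations.

1. For the generic diagonal matrix, (\ref{eval}) gives $\lambda_i\ge 1$ for all $i$.

2. Let $i<a$. In $I$ replace the block in the rows and columns $i$, $i+1$ by $\begin{pmatrix} u&1\\ -1&0\end{pmatrix}$, where $u$ is an even variable. The value of $w$ is $u^{\lambda_i-\lambda_{i+1}}$. Hence $\lambda_1\ge\cdots\ge\lambda_a$.

3. Let $M$ agree with $I$ except that $M_{aa}=u$, $M_{a,a+j}=\beta_j$ and $M_{a+j,a}=\gamma_j$ for $1\le j\le b$, with odd variables $\beta_j$, $\gamma_j$. Put $\epsilon_j=\beta_j\gamma_j$, $\omega_0=0$ and $\omega_j=\epsilon_1+\cdots+\epsilon_j$. The $(a,a)$-entry of $M_{[a+j]}^{-1}$ is $(u-\omega_j)^{-1}$. Therefore $z_{a+j}=1+\epsilon_j(u-\omega_{j-1})^{-1}$. By (\ref{eval}) the element
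\[
(M^{-1})_{aa}\,w(M)=\frac{u^{\lambda_a}}{u-\omega_b}\prod_{j=1}^b\Bigl(1+\frac{\epsilon_j}{u-\omega_{j-1}}\Bigr)^{\lambda_{a+j}}
\]
is a polynomial. It equals $u^{\lambda_a-1}$ times a polynomial in the $\epsilon_j/u$ with nonnegative integer coefficients. The coefficient of $\epsilon_1\cdots\epsilon_b/u^b$ is at least $b!$. Hence $\lambda_a\ge b+1$.

Altogether $d\ge a(b+1)+b$.
\epr

Lemmas~\ref{up} and \ref{down} now give the answer for the second series.

\begin{theorem}
\label{mab}
The least $d$ such that every element of $M_{ab}(E)$ is a root of a monic polynomial of degree $d$ over $E_0$ is $ab+a+b$. It is attained by the polynomial $h'(tI-M)$.
\end{theorem}

\section{Matrices over Lie nilpotent algebras}
The coefficients in Corollary~\ref{explicit} involve the even and the odd components of the entries separately. In order to pass to algebras without a grading we need a polynomial in the entries themselves. We use two known facts.

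First, the elements $x_i+y_i$ of a free supercommutative algebra generate a relatively free algebra of $E$, see \cite[Theorem 2]{berele}. By \cite{kr} this is the relatively free algebra of the identity $[t_1,t_2,t_3]=0$.

Second, let $T_j$ be the ideal of an associative algebra generated by its left normed commutators of length $j$. Then $T_iT_j\subseteq T_{i+j-2}$ for $i$, $j\ge 2$. This is due to Latyshev, and to Gupta and Levin, see \cite{gl}.

\begin{lemma}
\label{lift}
There is a homogeneous polynomial $f$ of degree $n(n+3)/2$ in $n^2$ noncommuting variables, with $f(I)=1$, that has the following property. If $R$ satisfies $[t_1,t_2,t_3]=0$, $N\in M_n(R)$ and $r\in R$, then $rf(N)I\in NM_n(R)$.
\end{lemma}

\proof
Take $Z=(x_{ij}+y_{ij})$, and adjoin to $S$ one more pair of variables $x$, $y$. We keep the notation $S$, $\widetilde S$. Let $F\subseteq S$ be generated by the entries of $Z$ and by $x+y$. Let $\partial$ be the odd derivation of $\widetilde S$ with $\partial x_{ij}=y_{ij}$, $\partial x=y$ and $\partial^2=0$. Put
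\[
\Gamma=\{g+\partial g\mid g\in\widetilde S_0\}.
\]
The product of $g+\partial g$ and $g'+\partial g'$ is $g''+\partial g''$, where $g''=gg'+\partial g\,\partial g'$. So $\Gamma$ is an algebra. By (\ref{inverse}) it contains the inverses of its invertible elements. Gaussian elimination then shows that the entries of $Z^{-1}$ lie in $\Gamma$.

We claim that $\Gamma\cap S=F$. Clearly $F\subseteq\Gamma\cap S$. The commutator of two generators of $F$ is twice the product of their odd components. Hence every even monomial of $S$ is, up to terms of higher degree in the odd variables, the even component of an element of $F$. By descending induction on that degree, every element of $S_0$ is the even component of an element of $F$. An element of $\Gamma$ is determined by its even component, and the claim follows.

The same argument without $x$, $y$ shows that $h+\partial h=f(Z)$ for a homogeneous noncommutative polynomial $f$ of degree $n(n+3)/2$. Also $f(I)=h(I)=1$. Let $g+\partial g$ be an entry of $Z^{-1}$. By Proposition~\ref{construct}, $gh$ and $(\partial g)h$ lie in $S$. Applying $\partial$ we find that $g\,\partial h$ and $\partial g\,\partial h$ lie in $S$ too. By supercommutativity the entries of $Z^{-1}(x+y)f(Z)$ lie in $S$. They also lie in $\Gamma$, hence in $F$. Thus
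\[
(x+y)f(Z)I\in ZM_n(F).
\]
Since $F$ is relatively free we may substitute $N$ for $Z$ and $r$ for $x+y$.
\epr

\begin{theorem}
\label{lienilp}
Let $R$ be a Lie nilpotent algebra of index $k\ge 2$ over a field of characteristic 0. Then every $M\in M_n(R)$ satisfies a right Cayley--Hamilton identity of degree $(k-1)n(n+3)/2$.
\end{theorem}

\proof
We take the ideals $T_j$ in the algebra $R[t]$, so that $T_{k+1}=0$. The polynomial $p=f(tI-M)\in R[t]$ is monic of degree $n(n+3)/2$. Consider the right $R[t]$-module
\[
Q=R[t]^n/(tI-M)R[t]^n.
\]
Lemma~\ref{lift}, applied to $R[t]/T_3$, gives $Qp\subseteq QT_3$.

Let $j\ge 3$. Commutators of length $j$ are central modulo $T_{j+1}$. Hence $QT_j$ is spanned modulo $QT_{j+1}$ by the elements $qc$, where $q\in Q$ and $c$ is such a commutator. Now
\[
qcp=qpc+q[c,p]\in QT_3T_j+QT_{j+1}=QT_{j+1}.
\]
Therefore $QT_jp\subseteq QT_{j+1}$, and by induction $Qp^{k-1}\subseteq QT_{k+1}=0$. This implies $p^{k-1}I\in(tI-M)M_n(R[t])$, and Lemma~\ref{bezout} completes the proof.
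\epr

Let $d_k(n)$ be the least $d$ such that every $n\times n$ matrix over every Lie nilpotent $K$-algebra of index $k$ satisfies a right Cayley--Hamilton identity of degree $d$. The algebra $E$ satisfies $[t_1,\ldots,t_{k+1}]=0$ for all $k\ge 2$. Combining Theorems~\ref{main} and \ref{lienilp} with Szigeti's bound $d_2(n)\le n^2$, we obtain the following corollary.

\begin{corollary}
We have $d_2(n)=\min\{n^2,n(n+3)/2\}$. For all $k\ge 2$ and $n\ge 3$,
\[
\frac{n(n+3)}{2}\le d_k(n)\le (k-1)\,\frac{n(n+3)}{2}.
\]
\end{corollary}

The exact value of $d_k(n)$ for $k\ge 3$ remains open.

\end{document}
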